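\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}
\newcommand{\sy}[2]{\big(\tfrac{#1}{#2}\big)}
\newcommand{\ul}{\underline}
\newcommand{\ai}{\mathfrak a}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathbf e}
\newcommand{\f}{\mathsf f}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator*{\Res}{Res}

\title[The second moment of $r$-th order Hecke $L$-functions]{On the error term in the second moment of Hecke $L$-functions of $r$-th order characters}
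\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $r\ge3$, and fix a number field containing the $r$-th roots of unity. We evaluate the second moment of the central values of $r$-th order Hecke $L$-functions with error $O(X^{2/3+\eps})$ in the square-free family, and with error $O(X^{1/2+\eps})$ in the $r$-th power-free family. We also obtain a proportion of non-vanishing which is at least $1/6$ for $r\ge4$ and tends to $1/5$ as $r$ grows.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Summary of results}
Diaconu, Ion, Pa\c sol and Popa \cite{DIPP} found the asymptotic behaviour of the second moment of Hecke $L$-functions of $r$-th order characters with square-free modulus. The exponent in their error term tends to $1$ as $r$ grows, and so does the exponent in de Faveri's refinement \cite{dF}. We obtain the exponent $2/3$ for every $r$.

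Fix $r\ge3$ and a number field $F\supset\mu_r$. Let $S$ be a finite set of places containing the archimedean places, the ramified places and the divisors of $r$, such that $\mathcal O_S$ is principal. Write $I(S)$ for the nonzero integral ideals prime to $S$, and $\chi_\ai$ for the Hecke character attached to $\ai\in I(S)$ in \cite{FHL,DIPP}. A superscript $S$ removes the Euler factors at $S$. Fix $W\in C_c^\infty(0,\infty)$, with Mellin transform $\widehat W$. Put $\rho=\Res_{w=1}\zeta_F^S(w)$ and
\[
C_k=\rho^2\prod_{v\notin S}(1-q_v^{-1})\Big(\frac{1+q_v^{-r/2}}{1-q_v^{-r/2}}+(1-q_v^{-1})\sum_{\nu=1}^{k-1}\nu q_v^{-\nu}\Big),
\]
where $q_v$ is the norm of $v$.

\begin{thmA}
There are polynomials $R^{(1)}_W$, $S^{(1)}_W$ of degree at most one such that, for every $\eps>0$,
\[
\sum_{\ai\in I(S)}\mu^2(\ai)\big|L^S(\half,\chi_\ai)\big|^2W\big(\tfrac{|\ai|}X\big)
=XR_W^{(1)}(\log X)+X^{\frac12+\frac1r}S_W^{(1)}(\log X)+O\big(X^{\frac23+\eps}\big).
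\]
The coefficient of $\log X$ in $R_W^{(1)}$ is $C_2\widehat W(1)$.
\end{thmA}

The error is smaller than the secondary term predicted in \cite[Conjecture 4.5]{Di04} when $r=3,4,5$. In the $r$-th power-free family $I(S)_0$ we reach square-root size, which isolates the secondary term for all $r$.

\begin{thmB}
Let $Q_\ai=\prod_{\mathfrak p^\nu\|\ai}\nu$. There are polynomials $R^{(0)}_W$, $S^{(0)}_W$ of degree at most one such that, for every $\eps>0$,
\[
\sum_{\ai\in I(S)_0}\big|L^S(\half,\chi_\ai)\big|^2Q_\ai W\big(\tfrac{|\ai|}X\big)
=XR_W^{(0)}(\log X)+X^{\frac12+\frac1r}S_W^{(0)}(\log X)+O\big(X^{\frac12+\eps}\big).
\]
The coefficient of $\log X$ in $R_W^{(0)}$ is $C_r\widehat W(1)$.
\end{thmB}

The same estimates allow a mollifier whose length does not shrink with $r$.

\begin{thmC}
For every $\eps>0$ and all large $X$,
\[
\sum_{\substack{\ai\in I(S),\ |\ai|\le X\\ L(1/2,\chi_\ai)\ne0}}\mu^2(\ai)\ \ge\ \Big(\frac{r(r-2)}{5r^2-10r+8}-\eps\Big)\sum_{\ai\in I(S),\ |\ai|\le X}\mu^2(\ai).
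\]
\end{thmC}

The constant is $3/23$ for $r=3$ and $1/6$ for $r=4$, and it increases to $1/5$.

One would like the error $O(X^{1/2+\eps})$ in Theorem A as well. We do not prove this, and for $r\ge6$ the secondary term of Theorem A is absorbed by the error. We also do not decide whether the polynomials $S_W^{(1)}$, $S_W^{(0)}$ are nonzero. For the natural cubic family over $\mathbf Q(\sqrt{-3})$, Hong \cite{Ho} has shown that $S^{(1)}_W$ is.

\subsection{Prior and related developments}
Diaconu \cite{Di04} evaluated a weighted second moment over all ideals. The square-free family was treated by Soundararajan \cite{S00} for $r=2$, by David, de Faveri, Dunn and Stucky \cite{DFDS} for $r=3$, and by Castillo, de Faveri and Dunn \cite{CFD} for $r=4$. The error exponents known in general are as follows.
\[
\begin{array}{l|ccc}
 & r=3 & r=4 & r\ge5\\ \hline
\text{\cite[Theorem A]{DIPP}} & 5/6 & 9/10 & 1-\frac1{2r+2}\\[2pt]
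\text{\cite[Theorems 1.3, 1.4]{dF}} & 3/4 & 56/65 & 1-\frac{r-1}{2(r+1)(r-2)}\\[2pt]
\text{Theorem A} & 2/3&2/3&2/3
\end{array}
\]
The first two rows assume $\mu_{2r}\subset F$, which we do not need. Theorem B improves the exponent $\frac{3r-2}{4r-2}$ of \cite[Theorem D]{DIPP}. Theorem C improves the proportions $\frac1{12}$ for $r=3$ and $\frac1{4r+2}$ for $r\ge4$ of \cite[Theorem C]{DIPP}. For the cubic family over $\mathbf Q(\sqrt{-3})$, the proportion $1/7$ of \cite{DFDS} remains larger than ours.

\subsection{The overall strategy of the proof}
We keep the correction factors of \cite{Di04,DIPP} and the sieve of \cite{DW,DIPP}. This reduces Theorem A to sums over the characters $\chi_{d^2a}$, with $|d|\asymp Y$ and $|a|\asymp X/Y^2$. Poisson summation in $a$ produces sums of Gauss sums twisted by a character modulo $d$, at frequencies of norm at most $Y$. In place of convexity bounds, we estimate these sums in two ways.

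The first is a mean square bound with linear dependence on the conductor of the twist (Proposition \ref{prop:meansq}). It adapts the classical bound for Fourier coefficients along a horocycle \cite[Theorem 3.2]{Iw} to the metaplectic group. At fixed level, such bounds appear in \cite{DFDS,FDH}.

The second uses the average over $d$. The large sieve for $r$-th order characters cannot be expected to be perfectly orthogonal \cite{FDH}. However, the fourth moment of the singular values of the character matrix does have the orthogonal size (Lemma \ref{lem:schatten}), and this suffices. The proof is a recursion in the spirit of Heath-Brown \cite{HB}.

The two bounds meet at $Y=X^{1/3}$. In that range all the variables have the same length and Poisson summation shortens none of them, so going below $2/3$ seems to require a new idea.

\section{Notation and definitions}

\subsection{The ring of $S$-integers}
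Put $R=\mathcal O_S$, $F_S=\prod_{v\in S}F_v$, $|x|=\prod_{v\in S}|x|_v$ and $n=[F:\mathbf Q]$. The lattice $R\subset F_S$ is its own annihilator for the standard additive character $\e$. We give it covolume one, and put $\widehat H(\xi)=\int_{F_S} H(x)\e(-x\xi)\,dx$.

For $t>0$, let $\ul t\in F_S^\times$ have coordinates $t^{1/n}$ at the archimedean places and $1$ at the others, so that $|\ul t|=t$. Define
\[
\partial H(x)=\frac{d}{dt}H(\ul tx)\Big|_{t=1},\qquad \widetilde H(w)=\int_{F_S}H(x)|x|^{w-1}dx,\qquad s_0=\frac12+\frac1r .
\]
Then $\widetilde{\partial H}(w)=-w\widetilde H(w)$.

Call $c$ \emph{balanced} if $c/\ul{|c|}$ lies in a fixed compact subset of $F_S^\times$. By the unit theorem there is a set $\cI$ consisting of one balanced generator of each nonzero ideal of $R$. Put $\cI(A)=\{c\in\cI:|c|\le A\}$. Primes $p$, divisors and radicals are taken in $\cI$. We also fix a smooth $\omega\ge0$ on $F_S^\times$, invariant under all $\ul t$ and supported on balanced elements, with $\sum_{u\in R^\times}\omega(ux)=1$. It converts sums over ideals into sums over elements.

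Put $\cB(K)=\{k\in R:0\ne k/\ul K\in\Omega\}$, where $\Omega\subset F_S$ is any fixed compact set. This set is empty unless $K\gg1$. Its elements have $|k|\ll K$, and it contains $O(K^\eps)$ generators of each ideal.

All lengths and moduli are at most $Z^{O(1)}$, where $Z\ge2$; from Section \ref{sec:sieve} on, $Z=X$. We write $A\lesssim B$ if $A\ll_\eps Z^\eps B$ for all $\eps>0$. \emph{Negligible} means $O(Z^{-C})$ for all $C$.

\subsection{Weights}\label{sec:weights}
A \emph{weight} is an element of $C_c^\infty(F_S^\times)$ or $C_c^\infty(F_S^\times\times F_S^\times)$. A family of weights is \emph{bounded} if its members have a common compact support, a common open invariance subgroup at the finite places, and uniformly bounded derivatives of each order. Our estimates are uniform on bounded families.

Fourier series separate variables as follows. Given a bounded family of weights $H$ in two variables, there are bounded families $\Phi_\nu,\Phi'_\nu$ and a summable sequence $\kappa_\nu$ such that each $H$ equals $\sum_\nu\kappa_\nu(H)\Phi_\nu\otimes\overline{\Phi'_\nu}$ with $|\kappa_\nu(H)|\le\kappa_\nu$. The analogous statement holds in one variable.

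\subsection{Character data}\label{sec:char}
The \emph{class} of $x\in F_S^\times$ is its image in the finite group $F_S^\times/F_S^{\times r}$. The $r$-th power residue symbol of $R$ satisfies $\sy ac=(c,a)_S\sy ca$, where the Hilbert symbol $(\cdot,\cdot)_S$ depends only on classes.

For $0\ne a\in R$, let $\chi_a$ be the primitive Hecke character with $\chi_a(p)=\sy ap$ for $p\nmid a$. Its components at $S$ depend only on the class of $a$. Away from $S$, its conductor is the product of the $p$ with $r\nmid v_p(a)$.

In \cite{FHL,DIPP}, ideals are sorted into finitely many ray classes $E$ modulo $r$-th powers, each with a chosen element $m_E$. For $\ai\in E$ one has $\chi_\ai=\chi_a$, where $a$ is a generator of $\ai R$ in the class of $m_E$. By weak approximation, every element of $R$ in that class generates an ideal in $E$. Two such generators of one ideal give the same character, as $R$ is principal. A partition of unity for $R^\times\cap F_S^{\times r}$ therefore yields a weight $\cW$, non-negative if $W$ is, such that
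\begin{equation}\label{eq:ideals}
\sum_{\ai\in I(S)}h(\ai R,\chi_\ai)W\big(\tfrac{|\ai|}X\big)=\sum_{a\in R}h(aR,\chi_a)\cW(a/\ul X)
\end{equation}
for every function $h$. Taking $h=1$ shows that $\widetilde\cW(1)=\rho\widehat W(1)$.

\section{Preliminaries on Gauss sums and correction factors}

\subsection{The correction factors}
Let $a\ne0$ and let $p$ be prime. Put $\nu=v_p(a)$, $\xi=\chi_a(p)$, $x=|p|^{-s}$ and $y=|p|x^2$. Set $L_p(a,s)=(1-\xi x)^{-1}(1-\bar\xi x)^{-1}$ and
\[
\phi_p(a,s)=\begin{cases}L_p(a,s)&\nu=0,\\ 1+y+\dots+y^{\nu-1}&r\nmid\nu,\\ 1+y+\dots+y^{\nu-1}+(1-|p|^{-1})y^\nu L_p(a,s)&r\mid\nu,\ \nu>0.\end{cases}
\]
The quotients $P_p=\phi_p/L_p$ are the correction polynomials of \cite{Di04} and \cite[\S5.5]{DIPP}. They satisfy
\begin{equation}\label{eq:Pfe}
P_p(a,s)=y^{\nu'}P_p(a,1-s),
\end{equation}
where $\nu'=\nu$ if $r\mid\nu$ and $\nu'=\nu-1$ otherwise. This is clear if $r\nmid\nu$. If $r\mid\nu$, it follows from $L_p(a,s)^{-1}-yL_p(a,1-s)^{-1}=(1-y)(1-|p|^{-1})$.

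Define
\[
\Lambda_a=\big|L^S(\half,\chi_a)\big|^2\prod_{p\mid a}P_p(a,\half).
\]
For $r$-th power-free $a$ the product equals $Q_{aR}$. Let $L_a$ denote $L^S(\frac12,\chi_a)$ with the Euler factors at $p\mid a$ removed. Since $\phi_p(a,\frac12)\ge1$ for $p\mid a$, we have
\begin{equation}\label{eq:major}
|L_a|^2\le\Lambda_a\lesssim|L(\half,\chi_a)|^2 .
\end{equation}

\subsection{Their Fourier transform}
Put $g(k,c)=\sum_{d\bmod c}\sy dc\e(kd/c)$. For nonzero $c,c'$, put $t(c,c';a)=\prod_pt_p(v_p(c),v_p(c'))$, where $t_p(0,0)=1$ and
\[
t_p(i,j)=\begin{cases}
\varphi(p^\nu)\xi^{i-j}& i\ne j,\ \nu=\min(i,j),\ r\mid\nu,\\
|p|^{i-1}(|p|-1)& 1\le i=j<\nu,\\
-|p|^{i-1}&1\le i=j=\nu,\ r\nmid\nu,\\
|p|^{i-1}(|p|-2)&1\le i=j=\nu,\ r\mid\nu,\\
0&\text{otherwise.}
\end{cases}
\]
Summing geometric series gives
\begin{equation}\label{eq:tgen}
\sum_{i,j\ge0}t_p(i,j)x^{i+j}=(1-x^2)\phi_p(a,s).
\end{equation}
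Moreover $t(c,c';fa)=\sy fc\overline{\sy f{c'}}\,t(c,c';a)$ when $(f,cc')=1$.

\begin{lem}\label{lem:fourier}
The function $t(c,c';\cdot)$ is periodic modulo $cc'$, and
\[
\sum_{a\bmod cc'}t(c,c';a)\,\e(ka/cc')=\delta(c,c')\,g(k,c)\overline{g(k,c')}.
\]
Here $\delta$ is a root of unity depending only on the classes of $c,c'$, and it equals $1$ if $c'$ is an $r$-th power.
\end{lem}

\begin{proof}
The product $g(k,c)\overline{g(k,c')}$ is the Fourier transform of $T(a)=\sum\sy dc\overline{\sy{d'}{c'}}$, summed over $d\bmod c$ and $d'\bmod c'$ with $dc'-d'c\equiv a\pmod{cc'}$. Write $c=p^iu$, $c'=p^ju'$ and $\chi=\sy\cdot p$. By the Chinese remainder theorem, $T(a)$ is the product over $p$ of
\[
\chi(u^j/u'^i)\sum_{dp^j-d'p^i\equiv a\ (p^{i+j})}\chi(d)^i\bar\chi(d')^j,
\]
where $d,d'$ run over the units modulo $p^i,p^j$.

If $i>j$, the congruence forces $\nu=j$ and $d\equiv a/p^j\pmod p$, so the sum is $t_p(i,j)$. If $i<j$, it is $\chi(-1)^jt_p(i,j)$ for the same reason. If $i=j\ge1$, it vanishes unless $p^i\mid a$, and then equals $|p|^{i-1}\sum_{d\bmod p}\chi(d)^i\bar\chi(d-a/p^i)^i=t_p(i,i)$.

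In every case the local factor is $t_p(i,j)\chi((-1)^{ij+j}u^j/u'^i)$. The second factor here is the tame symbol of $(-c,c')$ at $p$, and the product formula finishes the proof.
\end{proof}

Now $g(0,c)$ equals $\varphi(c)$ if $cR$ is an $r$-th power, and vanishes otherwise. Taking $k=0$ and using \eqref{eq:tgen}, we get
\begin{equation}\label{eq:mean}
\int_{\mathcal O_p}\phi_p(a,s)\,da=\frac1{1-x^2}\Big(\frac{1-x^r/|p|}{1-x^r}\Big)^2,
\end{equation}
where $\mathcal O_p$ has measure one.

\section{Twisted sums of Gauss sums}

For a weight $\Phi$ and $N\gg1$, put
\[
D(k)=D(k;\psi,\Phi,N)=\frac1N\sum_{c\in R}\psi(c)g(k,c)\Phi(c/\ul N).
\]
The operator $\nabla=\partial+1+\frac1r$ will remove the pole of Kubota's Dirichlet series.

\subsection{A mean square bound uniform in the twist}

\begin{prop}\label{prop:meansq}
Let $\psi$ be a Dirichlet character of $R$ to a square-free modulus, with $\psi^r$ principal, and let $q$ be its conductor. Then
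\[
\sum_{k\in\cB(K)}|D(k;\psi,\Phi,N)|^2\lesssim(K+|q|)N^{2/r},\qquad
\sum_{k\in\cB(K)}|D(k;\psi,\nabla\Phi,N)|^2\lesssim K+|q| .
\]
\end{prop}

We use Kubota's cover of $G=\mathrm{SL}_2(F_S)$. At each place, let $\mathsf x(g)$ be the lower left entry of $g$ if it is nonzero, and the lower right entry otherwise. The cover is $G\times\mu_r$, with the cocycle
\[
\big(\mathsf x(gg')/\mathsf x(g),\ \mathsf x(gg')/\mathsf x(g')\big)_S.
\]
We identify $g$ with $(g,1)$. The cocycle is trivial when one argument lies in the upper unipotent group $U=\{n(x)\}$ or in the archimedean part of $G$.

For $\gamma\in\Gamma=\mathrm{SL}_2(R)$ with bottom row $(c_\gamma,d_\gamma)$, put $\iota(\gamma)=(\gamma,\sy{d_\gamma}{c_\gamma})$, the symbol being read as $1$ if $c_\gamma=0$. Kubota's theorem \cite{Kub} says that $\iota$ is a homomorphism; see \cite{BB} for this form of it. It follows from the splitting over $\mathrm{SL}_2(\mathcal O_v)$ for $v\notin S$ and the product formula, so it needs only $\mu_r\subset F$. Write $a(y)=\mathrm{diag}(y^{-1},y)$ and $w_h=\big(\begin{smallmatrix}0&-1/h\\h&0\end{smallmatrix}\big)$.

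\begin{proof}
We may assume $K\ge1$. By M\"obius inversion we may replace $\psi(c)$ by $\psi^*(c)1_{l\mid c}$, where $\psi^*$ is primitive modulo $q$, and $l$ is square-free and prime to $q$.

\emph{Step 1: a Poincar\'e series.} Choose $\Psi\in C_c^\infty(F_S)$ with $|\widehat\Psi|\ge1$ on $\Omega$. If $g$ has bottom row $(c,d)$, put $\f_0(g,\zeta)=\zeta\Phi(c)\Psi(d/c)$, which is zero unless $c\in F_S^\times$. Let $P=N/K^{1/2}$, $\f(g)=\f_0(a(\ul P)^{-1}g)$, and
\[
\cE(g)=\sum_{\gamma\in U(R)\backslash\Gamma}\psi^*(c_\gamma)1_{l\mid c_\gamma}\,\f(\iota(\gamma)g).
\]
Then $\cE(\iota(\gamma)g)=\psi^*(d_\gamma)\cE(g)$ for $\gamma\in\Gamma'=\Gamma_0(ql)$. With $y=\ul{K^{1/2}}$, the $k$-th Fourier coefficient of $x\mapsto\cE(n(x)a(y))$ is $(N/K)\widehat\Psi(k/\ul K)D(k)$. Hence
\begin{equation}\label{eq:parseval}
\sum_{k\in\cB(K)}|D(k)|^2\le\frac{K^2}{N^2}\int_{F_S/R}|\cE(n(x)a(y))|^2dx .
\end{equation}

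\emph{Step 2: counting.} On the support of $\f_0$, right multiplication by a small open subgroup at the finite places changes $c$ by a factor close to $1$. So $\f_0$ is right invariant under such a subgroup. Let $\mathcal U$ be a small fixed neighbourhood of $1$ in $G$. By Sobolev's inequality, the integral in \eqref{eq:parseval} is bounded by finitely many integrals
\[
\int_{F_S/R}\int_{\mathcal U}|\cE'(n(x)a(y)u)|^2du\,dx=\int_{\Gamma'\backslash G}|\cE'(g)|^2\sum_{\gamma\in U(R)\backslash\Gamma'}m(\gamma g)\,dg .
\]
Here $\cE'$ is formed like $\cE$ from a right derivative of $\f_0$, and $m(g)=\int_{F_S}1_{\mathcal U}(a(y)^{-1}n(x)g)\,dx$.

We have $m\ll1/K$. On the support of $m$, the bottom row $(c,d)$ has $d/y$ in a compact subset of $F_S^\times$, and its slope $c/d$ is bounded. The determinant of the bottom rows of $\gamma g$ and $\gamma'g$ lies in $qR$. Two distinct slopes therefore differ by an element of norm $\gg|q|/K$, and a packing argument shows that $O(1+K/|q|)$ slopes occur. Rows with equal slopes differ by one of boundedly many units. Thus
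\begin{equation}\label{eq:count}
\sum_{k\in\cB(K)}|D(k)|^2\ll\frac{K+|q|}{|q|P^2}\max_{\cE'}\int_{\Gamma'\backslash G}|\cE'|^2 .
\end{equation}

\emph{Step 3: the norm.} We drop the prime from $\cE'$. We use only that $\f_0$ is genuine, smooth, left $U$-invariant, compactly supported modulo $U$, and left invariant under $a(t)$ for $t$ in a small open subgroup at the finite places.

The $\gamma$ occurring in $\cE$ form one double coset $U(R)\gamma_0\Gamma'$, where $\gamma_0\equiv w_1\pmod q$ and $\gamma_0\equiv1\pmod l$. Also $U(R)\cap\gamma_0\Gamma'\gamma_0^{-1}=U(qR)$. Unfolding gives
\[
\int_{\Gamma'\backslash G}|\cE|^2=\int_{U(qR)\backslash G}\overline{\f(g)}\sum_{\gamma\in U(R)\backslash\Gamma}\psi^*(d_\gamma)1_{l\mid c_\gamma}\f(\iota(\gamma)g)\,dg .
\]
The terms with $c_\gamma=0$ contribute $O(|q|P^2)$. By the Bruhat decomposition, the others contribute
\begin{equation}\label{eq:bruhat}
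P^2\sum_{0\ne h\in lR}\frac{J(h/\ul P^2)}{|h|}\sum_{d\bmod qh}\sy dh\psi^*(d),\qquad J(h)=|h|\int_G\overline{\f_0(g)}\,\f_0(w_hg)\,dg .
\end{equation}

Write $g=n(x)g_1$ with $g_1$ in a compact set. The bottom row of $w_hg$ is $h$ times the top row of $g$, so the integrand vanishes unless $h$ and $hx$ are bounded. Consequently $J$ and its derivatives along the group $F_S^\times$ are bounded, and supported in a compact subset of $F_S$. Also $J$ is invariant under an open subgroup at the finite places.

Write $\overline{\psi^*}=\sy\cdot{h_0}$ with $h_0\in\cI$ an $r$-th power-free element. The sum over $d$ vanishes unless $h=uh_0(lm)^r$ with $u$ a unit, and then it equals $\varphi(qh)$. So \eqref{eq:bruhat} is $|q|P^2/r$ times a sum, over $u\in R^\times/R^{\times r}$, of
\[
\sum_{0\ne m\in R}J_1(m/\ul Y)\prod_{p\mid qlm}(1-|p|^{-1}),\qquad Y^r=\frac{P^2}{|h_0l^r|},\quad J_1(m)=J\big(uh_0l^rm^r/\ul{|h_0l^r|}\big).
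\]
By Mellin inversion on $F_S^\times/R^\times$, this is a constant times
\[
\frac{\varphi(ql)}{|ql|}\sum_\eta\int_{(2)}\widetilde{J_1\bar\eta}(s)\,Y^s\frac{L^S(s,\eta)}{L^{S,ql}(s+1,\eta)}\,ds .
\]
Here $\eta$ runs over the characters of $F_S^\times$ trivial on $R^\times$ and on all $\ul t$, and the superscript $ql$ removes the Euler factors at $p\mid ql$. For $\Re s\ge\eps$, the transforms decay rapidly in $\eta$ and $\Im s$. Moving to $\Re s=\eps$ leaves an integral $\lesssim1$. The only residue comes from $\eta=1$, $s=1$, and it is $\ll|\widetilde J_1(1)|Y$, where $Y\ll N^{2/r}$. With \eqref{eq:count}, this proves the first bound.

Suppose now that $\Phi$ is replaced by $\nabla\Phi$. Then $\f_0$ and its right derivatives lie in the image of $\nabla$, acting through left translation by $a(\ul t)$. Since $w_h=a(h)w_1$ in $G$, the function $J$ lies in the image of $\partial+\frac1r$. Hence $J_1$ lies in the image of $\partial+1$, and $\widetilde J_1(1)=0$. This proves the second bound.
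\end{proof}

\subsection{Averaging over the twist}

\begin{prop}\label{prop:avg}
Let $\psi$ be any function with $|\psi|\le1$, and let $Y\gg1$. Then
\[
\sum_{d\in\cI(Y)}\mu^2(d)\sum_{k\in\cB(K)}\big|D\big(k;\psi\sy\cdot d^2,\Phi,N\big)\big|^2\lesssim KY+KN+Y(KN)^{1/2}.
\]
\end{prop}

\begin{proof}
Write $c=c_0c_1$, with $c_0\in\cI$ square-full, and $c_1$ square-free and prime to $c_0$. Then
\[
g(k,c)=\sy{c_0}{c_1}\sy{c_1}{c_0}\,g(k,c_0)\,\overline{\sy k{c_1}}\,g(1,c_1),\qquad|g(1,c_1)|=|c_1|^{1/2}.
\]
We have $|g(k,c_0)|\le|c_0|$, and $g(k,c_0)=0$ unless $k_0=c_0/\rad c_0$ divides $k$. The ideal $k_0R$ determines $c_0$, so each $k$ admits $\lesssim1$ values of $c_0$.

Apply Cauchy--Schwarz in $c_0$, split $d$ into classes, and use reciprocity. For each $c_0$, what remains is $|c_0|/N$ times a sum as in Proposition \ref{prop:twopar}, with lengths $K/|k_0|$ and $N/|c_0|$. As $|c_0|\ge|k_0|$, it is $\lesssim|k_0|^{-1}(KY+KN+Y(KN)^{1/2})$. Summing over $k_0$ costs a logarithm.
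\end{proof}

\section{Poisson summation}

Let $\cW$ be a weight. By linearity we may assume that it is supported on one class. Let $q$ be square-free, and let $f$ be balanced with $\rad f\mid q$. Let $f_1$ be the product of the $p$ with $r\nmid v_p(f)$. Let $\varrho=\sy\cdot{b_1}\overline{\sy\cdot{b_2}}$, where $b_1,b_2$ are divisors of $q$ prime to $f$. We study
\[
\cS(\cW)=\sum_{(a,q)=1}\varrho(a)\Lambda_{fa}\cW(fa/\ul X).
\]

\subsection{The approximate functional equation}
Let $\chi=\chi_{fa}$. The root numbers of $\chi$ and $\bar\chi$ have product $1$. By \eqref{eq:Pfe}, for a constant $C$ depending only on the class of $fa$, the function
\[
\Xi(s)=(C|f_1a|)^s\prod_{v\in S}L_v(s,\chi)L_v(s,\bar\chi)\prod_{p\mid q}L_p(fa,s)\prod_{p\nmid q}\phi_p(fa,s)
\]
is invariant under $s\mapsto1-s$. It has at most double poles at $0$ and $1$, and no others. Integrating $(1-4u^2)^2\Xi(\frac12+u)/u$, we obtain
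\begin{equation}\label{eq:afe}
\varrho(a)\Lambda_{fa}=\frac1{2\pi i}\int_{(1)}\frac2u\Upsilon(u)|f_1a|^u\sum_\beta\gamma_\beta(u)\beta(a)\prod_{p\nmid q}\phi_p(fa,\half+u)\,du .
\end{equation}
Here $\Upsilon$ depends only on the class, is holomorphic and decays exponentially in vertical strips in $\Re u>-\frac12$, and has $\Upsilon(0)=1$. The sum is over the characters $\beta$ modulo $q$ of order dividing $r$, and it is defined by
\[
\sum_\beta\gamma_\beta(u)\beta(a)=\varrho(a)\prod_{p\mid q}P_p(fa,\half)L_p(fa,\half+u).
\]

At $p\mid f_1$ the factor is constant, so only $\beta$ with conductor prime to $f_1$ occur. At the other $p$ it is a function of $\sy ap$, equal to $(v_p(f)+1)(1+O(|p|^{-1/2}))$ when $\Re u\ge0$. Thus $\gamma_\beta(u)\lesssim1$ for $\Re u\ge-\frac12+\eps$, and
\[
\gamma_\beta(u)\lesssim\|\beta\|:=\prod_{p:\ \beta_p\ne\varrho_p}|p|^{-1/2}\qquad(\Re u\ge0).
\]

Let $\beta^*$ be the primitive character inducing $\beta$, and $b$ its conductor. Use \eqref{eq:tgen}, and remove the condition $(a,q/b)=1$ by M\"obius inversion. This gives
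\begin{equation}\label{eq:expand}
\cS(\cW)=\sum_\beta\sum_{l\mid q/b}\mu(l)\beta^*(l)\sum_{(cc',q)=1}\frac{\omega(c)\omega(c')}{|cc'|^{1/2}}\sum_{a}\beta^*(a)t(c,c';fla)\,\cW(fla/\ul X)V_\beta\Big(\frac{|cc'|}{|f_1la|}\Big),
\end{equation}
where
\[
V_\beta(y)=\frac1{2\pi i}\int_{(1)}\frac2u\Upsilon(u)\gamma_\beta(u)\zeta_F^{S,q}(1+2u)y^{-u}du .
\]
For all $j,C\ge0$ and $y\ge Z^{-O(1)}$, we have $y^jV_\beta^{(j)}(y)\lesssim\|\beta\|(1+y)^{-C}$. We apply Poisson summation to $a$ modulo $bcc'$, and write $\cS=\cS_0+\cS_*$, where $\cS_0$ is the contribution of the zero frequency.

\subsection{The zero frequency}
Only $\beta=1$ contributes to $\cS_0$. By \eqref{eq:mean},
\begin{gather*}
\cS_0(\cW)=\frac1{2\pi i}\int_{(1)}\frac2u\Upsilon(u)\widetilde\cW(1+u)X^{1+u}\cZ(u)\,du,\\
\cZ(u)=\frac{|f_1|^u}{|f|^{1+u}}\,\frac{\varphi(q)}{|q|}\gamma_1(u)\,\zeta_F^{S,q}(1+2u)\Big(\frac{\zeta_F^{S,q}(r/2+ru)}{\zeta_F^{S,q}(1+r/2+ru)}\Big)^2 .
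\end{gather*}
In $\Re u>-\frac12$, the integrand has at most double poles at $u=0$ and $u=s_0-1$, and no others. Let $\cR(\cW)$ be its residue at $u=0$.

For the rest of this section, assume that $\cW=(\partial+s_0)^2\cW_0$ for a weight $\cW_0$. Then the second pole is cancelled, and moving to $\Re u=-\frac12+\eps$ gives
\begin{equation}\label{eq:zero}
\cS_0(\cW)-\cR(\cW)\lesssim(X/|f|)^{1/2}.
\end{equation}

\subsection{The nonzero frequencies}
Fix $\beta$ and $l$. Put $A=X/|fl|$, and define the characters modulo $q$
\[
\psi_1=\sy\cdot{flb}\beta^*,\qquad\psi_2=\sy\cdot{flb}\overline{\beta^*}.
\]
We use Lemma \ref{lem:fourier}, the Chinese remainder theorem and reciprocity. The frequency $k\ne0$ contributes $O(|b|^{-1/2})$ times
\[
\sum_{c,c'}\delta'(c,c')\omega(c)\omega(c')\,\psi_1(c)g(k,c)\,\overline{\psi_2(c')g(k,c')}\,I_\cW(cc'),
\]
where $\delta'$ is a root of unity depending on the classes of $c$, $c'$ and $flb$, and
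\[
I_\cW(z)=|z|^{-3/2}\int\cW(flx/\ul X)V_\beta\Big(\frac{|z|}{|f_1lx|}\Big)\e\Big(\frac{-kx}{bz}\Big)dx .
\]
The substitution $x\mapsto zx$ shows that $I_{(\partial+s_0)\cW_0}=\nabla I_{\cW_0}$. Hence $I_\cW(cc')=\nabla_c\nabla_{c'}I_{\cW_0}(cc')$. Note that $\nabla$ commutes with multiplication by $\omega$ and $\delta'$.

Inside the two operators $\nabla$, insert smooth dyadic partitions $|c|\asymp N_1$ and $|c'|\asymp N_2$. Put $N=N_1N_2$ and $k'=k\ul X/(flb\ul N)$. Then
\[
I_{\cW_0}(\ul Nz)=\frac{A}{(N|z|)^{3/2}}\int\cW_0(x)V_\beta\Big(\frac{N|z|}{|f_1l|A|x|}\Big)\e(-k'x/z)\,dx .
\]
This decays rapidly in $k'$ and in $N/(|f_1l|A)$, and it vanishes unless $k'$ is bounded at the finite places. Up to a negligible error, we may therefore assume that $N\lesssim|f_1l|A$ and $k\in\cB(K)$, where $K=Z^\eps|b|N/A$. In particular,
\begin{equation}\label{eq:ranges}
1\ll K\lesssim|f_1lb|,\qquad N\le AK .
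\end{equation}

After division by $Z^\eps\|\beta\|AN^{-3/2}$, the resulting weights in $(c/\ul{N_1},c'/\ul{N_2})$ form a bounded family, uniformly in all parameters. Separate variables as in \S\ref{sec:weights}. Up to a negligible error, the contribution of $(\beta,l)$ to $\cS_*$ is
\begin{equation}\label{eq:dual}
\lesssim\|\beta\|\sum_{N_1,N_2}\sum_\nu\kappa_\nu\Big(\frac AK\Big)^{1/2}\sum_{k\in\cB(K)}\big|D(k;\psi_1,\nabla\Phi_\nu,N_1)\,D(k;\psi_2,\nabla\Phi'_\nu,N_2)\big| .
\end{equation}

\begin{prop}\label{prop:single}
We have $\cS_*(\cW)\lesssim(X/|f|)^{1/2}|qf_1|^{1/2}$.
\end{prop}

\begin{proof}
Let $q_i$ be the conductor of $\psi_i$; it divides $\rad(f_1lb)$. By Proposition \ref{prop:meansq} and \eqref{eq:ranges}, the expression \eqref{eq:dual} is
\[
\lesssim(X/|f|)^{1/2}\,\|\beta\|\,|l|^{-1/2}\big(|f_1lb|^{1/2}+|q_1q_2|^{1/2}\big).
\]
The first term is acceptable, because $f_1b\mid q$.

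In $\|\beta\||l|^{-1/2}|q_1q_2|^{1/2}$, a prime $p\mid f_1$ contributes at most $|p|$. Any other prime contributes at most $|p|^{1/2}$. This is clear if $p\nmid b$, or if $\beta_p\ne\varrho_p$. In the remaining case $\beta_p=\sy\cdot p^{\pm1}$, so one of $\psi_1,\psi_2$ is unramified at $p$. Finally, there are $\lesssim1$ pairs $(\beta,l)$.
\end{proof}

From now on, $\cS(f;\cW)$ denotes the sum with $q=\rad f$ and $\varrho=1$, and likewise for $\cS_*$ and $\cR$.

\begin{prop}\label{prop:family}
Let $e\in\cI$ be cube-full, and put $E=|\rad e|$ and $X_e=X/|e|$. Summing over square-free $d\in\cI$ prime to $e$ with $Y<|d|\le2Y$, we have
\[
\sum_d|\cS_*(d^2e;\cW)|\lesssim(X_eYE)^{1/2}+(X_eE)^{2/3}.
\]
\end{prop}

\begin{proof}
Here $d\mid f_1$, so $b\mid e$. Write $l=l_1l_2$ with $l_1\mid d$ and $l_2\mid e$. Fix $l_1$, and fix one of the $\lesssim1$ choices of $l_2$ and $\beta^*$. Write $d=l_1d'$, and put $Y'=Y/|l_1|$ and $Q=|l_1|E$.

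As $d'$ varies, $A$ changes by a bounded factor. We may therefore use $A=X_e/(Y^2|l|)$, and common $K,\Phi_\nu,\Phi_\nu'$, in \eqref{eq:dual}. We have $K\lesssim Y'Q|l|$. Each $\psi_i$ has conductor of norm $\ll Y'Q$, and equals $\sy\cdot{d'}^2$ times a function independent of $d'$.

Let $\mathcal G_i$ be the sum over $d'$ and $k$ of the square of the $i$-th factor $|D|$ in \eqref{eq:dual}. Propositions \ref{prop:meansq} and \ref{prop:avg} give
\[
\mathcal G_i\lesssim KY'+\min\big(Y'^2Q,\ KN_i+Y'(KN_i)^{1/2}\big)\ll KY'+\mathcal H_i,
\]
where
\[
\mathcal H_i=\min\big(Y'^2Q,\ Y'(QKN_i)^{1/2}\big)\le Y'^{4/3}Q^{2/3}(KN_i)^{1/3}.
\]
Use $\mathcal H_i\le Y'^2Q$ in the cross terms, and $N_1N_2\le AK$ in the product $\mathcal H_1\mathcal H_2$. This gives
\begin{align*}
(A/K)^{1/2}(\mathcal G_1\mathcal G_2)^{1/2}&\lesssim(AK)^{1/2}Y'+(AY'^3Q)^{1/2}+(AY'^2Q)^{2/3}\\
&\lesssim|l_1|^{-1}(X_eYE)^{1/2}+|l_1|^{-4/3}(X_eE)^{2/3}.
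\end{align*}
Apply Cauchy--Schwarz in \eqref{eq:dual}, and sum over $l_1$.
\end{proof}

\section{Sieving}\label{sec:sieve}

\subsection{A differential equation for the moment}
Let $k=2$ or $k=r$, and put
\[
\cM(X;\cW)=\sum_{a\ k\text{-th power-free}}\Lambda_a\cW(a/\ul X).
\]
By \eqref{eq:ideals}, these are the sums in Theorems A and B. Let $\vartheta=X\frac d{dX}$ and $\cW^\sharp=-(\partial+1)(\partial+s_0)^2\cW$. Inclusion--exclusion over the primes with $v_p(a)\ge k$ gives
\begin{equation}\label{eq:sieve}
(\vartheta-1)(\vartheta-s_0)^2\cM(X;\cW)=\cM(X;\cW^\sharp)=\sum_{f\ k\text{-full}}\mu(\rad f)\,\cS(f;\cW^\sharp).
\end{equation}
Only $|f|\ll X$ contribute.

The transform of $\cW^\sharp$ at $1+u$ is $u(1+u-s_0)^2\widetilde\cW(1+u)$. Using \eqref{eq:mean}, we find
\[
\cR(f;\cW^\sharp)=(1-s_0)^2\rho\,\widetilde\cW(1)\,c(f)X,\qquad c(f)=\prod_{p\mid f}J_p(v_p(f))\prod_{p\nmid f}\sum_{\nu\ge0}J_p(\nu),
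\]
where $J_p(\nu)=(1-|p|^{-1})\int_{v_p(a)=\nu}\phi_p(a,\frac12)\,da$. In particular $c(f)\ll|f|^{-1+\eps}$. With $x=|p|^{-1/2}$,
\[
J_p(0)=(1-x^2)\frac{1+x^r}{1-x^r},\qquad J_p(\nu)=(1-x^2)^2\nu x^{2\nu}\quad(0<\nu<r).
\]
Therefore $\sum_f\mu(\rad f)c(f)=\prod_p\sum_{\nu<k}J_p(\nu)=C_k/\rho^2$.

We will show that
\begin{equation}\label{eq:goal}
\sum_{f\ k\text{-full}}\big|\cS(f;\cW^\sharp)-\cR(f;\cW^\sharp)\big|\lesssim X^{\delta},
\end{equation}
with $\delta=\frac23$ for $k=2$, and $\delta=\frac12$ for $k=r$. It then follows from \eqref{eq:sieve} that
\[
(\vartheta-1)(\vartheta-s_0)^2\big(\cM(X;\cW)-C_k\widehat W(1)X\log X\big)\ll X^{\delta+\eps}.
\]
If $(\vartheta-\sigma)h\ll X^{\tau}$ with $\tau\ne\sigma$, then integration gives $h=cX^\sigma+O(X^\tau)$ for a constant $c$. Three applications of this fact yield the two theorems.

\subsection{Proof of Theorem B}
The terms of \eqref{eq:goal} with $|f|\gg X$ have $\cS=0$, and contribute $\lesssim X^{1/r}$. By \eqref{eq:zero} and Proposition \ref{prop:single}, the others contribute
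\[
\lesssim X^{1/2}\prod_{|p|\ll X}\Big(1+|p|^{(1-r)/2}+\sum_{\nu>r}|p|^{1-\nu/2}\Big).
\]
As $r\ge3$, each factor is $1+O(|p|^{-1})$. This proves \eqref{eq:goal}. \qed

\subsection{Proof of Theorem A}\label{sec:proofA}
Write $f=d^2e$, with $e$ cube-full, and $d$ square-free and prime to $e$. The terms with $|e|\gg X$ contribute $\lesssim X^{1/3}$. Fix $|e|\ll X$ and a dyadic range $Y<|d|\le2Y$. Since $\sum_e(E/|e|)^{2/3}$ converges, it suffices to bound the contribution of this range by $Z^\eps(X_eE)^{2/3}$.

If $Y\le X_e^{1/3}$, this follows from \eqref{eq:zero} and Proposition \ref{prop:family}.

Let $Y>X_e^{1/3}$. The terms $\cR$ contribute $\lesssim X_e/Y\le X_e^{2/3}$. Put $A=X_e/Y^2$. By \eqref{eq:major},
\[
\cS(d^2e;\cW^\sharp)\lesssim\sum_{a\in\cB(A)}|L(\half,\chi_{d^2ea})|^2 .
\]
These characters have conductors of norm $\ll AYE$. In the Mellin integrals of the approximate functional equation, factor out the Euler factors at $S$ and at $dea$, truncate the remaining series, and move to $\Re u=\eps$. We get
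\begin{equation}\label{eq:afe1}
|L(\half,\chi_{d^2ea})|\lesssim1+\int_{-\infty}^\infty\Big|\sum_{c\in\cI(N_0)}\sy{d^2ea}c|c|^{-1/2-\eps-it}\Big|\frac{dt}{1+t^2},\qquad N_0=Z^\eps(AYE)^{1/2}.
\end{equation}
Apply Proposition \ref{prop:twopar} on dyadic ranges of $c$. Since $A\le X_e^{1/3}$ and $N_0\lesssim X_e^{1/3}E^{1/2}$, we obtain
\[
\sum_d|\cS(d^2e;\cW^\sharp)|\lesssim AY+AN_0+Y(AN_0)^{1/2}\lesssim X_e^{2/3}E^{1/2}.
\]
This proves \eqref{eq:goal}. \qed

\section{Mollification}

We follow the method of mollified moments, as in \cite{S00,DFDS,DIPP}. Because of \eqref{eq:major}, we can work with all $a$ and discard those that are not square-free at the end.

Let $\cW\ge0$ be a nonzero weight, and let $M=X^\theta$ with
\[
0<\theta<\theta_r:=\frac{r(r-2)}{4(r^2-2r+2)} .
\]
Note that $\theta_r<\min(\frac14,1-s_0)$. Let $\mathcal P$ be real, smooth and supported in $[-1,1]$, with $\mathcal P(0)=1$. Put
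\[
M_a=\sum_{b\in\cI}\lambda_b\sy ab,\qquad\lambda_b=\frac{\mu(b)}{|b|^{1/2}}\,\mathcal P\Big(\frac{\log|b|}{\log M}\Big),
\]
\[
\cM_1=\sum_aL_aM_a\cW(a/\ul X),\qquad\cM_2(Y)=\sum_a\Lambda_a|M_a|^2\cW(a/\ul Y).
\]

\subsection{Second mollified moment}
We use the following large sieve inequality of de Faveri \cite[Theorem 1.1]{dF}, stated in our notation. If $a\in\cI(A)$ and $c\in\cI(N)$ run over $r$-th power-free elements, then
\begin{equation}\label{eq:dF}
\sum_a\Big|\sum_c\alpha_c\sy ac\Big|^2\ll_\eps(AN)^\eps\big(A+N+A^{1-1/r}N^{2/r}+A^{2/r}N^{1-1/r}\big)\sum_c|\alpha_c|^2 .
\end{equation}

\begin{prop}\label{prop:mol2}
We have
\[
\cM_2(X)\sim\mathcal A_S\,\widetilde\cW(1)X\Big(1+\frac1\theta\int_0^1\mathcal P'(t)^2dt\Big),
\]
where $\mathcal A_S=\prod_{p}(1+O(|p|^{-4/3}))$, with an implied constant independent of $S$.
\end{prop}

\begin{proof}
Expand $|M_a|^2$. This gives the sums $\cS$ with $f=1$ and $q=\rad(b_1b_2)$. Let $\cR(Y)$ be the sum of the corresponding residues at scale $Y$, weighted by $\lambda_{b_1}\lambda_{b_2}$.

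We evaluate $\cR$ by a Fourier integral, as in \cite{Pol}. For $t\ge0$, write $\mathcal P(t)=\int h(\tau)\exp(-t(1+i\tau))\,d\tau$ with $h$ a Schwartz function. Put $z_j=(1+i\tau_j)/\log M$, and compute the residue on the circle $|u|=1/(2\log M)$. With $x=|p|^{-1/2-u}$, the local factor of $\cZ(u)/\zeta_F^S(1+2u)$ is
\[
\Big(\frac{1-x^r/|p|}{1-x^r}\Big)^2,\qquad(1-|p|^{-1})\frac{x+x^{r-1}}{1-x^r},\qquad(1-|p|^{-1})\frac{1+x^r}{1-x^r},
\]
according as $p$ divides none, one or both of $b_1,b_2$. Hence
\[
\sum_{b_1,b_2}\frac{\mu(b_1)\mu(b_2)\cZ(u)}{|b_1|^{1/2+z_1}|b_2|^{1/2+z_2}}=\mathcal A(u,z_1,z_2)\frac{\zeta_F^S(1+2u)\,\zeta_F^S(1+z_1+z_2)}{\zeta_F^S(1+u+z_1)\,\zeta_F^S(1+u+z_2)},
\]
where $\mathcal A$ is an Euler product with factors $1+O(|p|^{-4/3})$. Put $\mathcal A_S=\mathcal A(0,0,0)$.

The right side is $\ll(\log M)^4$, so we may restrict to $|\tau_j|\le(\log M)^{1/2}$. There it equals
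\[
(\mathcal A_S+o(1))\frac{(u+z_1)(u+z_2)}{2u(z_1+z_2)}.
\]
Consequently
\[
\cR(X)\sim\mathcal A_S\widetilde\cW(1)X\iint h(\tau_1)h(\tau_2)\Big(1+\frac{z_1z_2}{z_1+z_2}\log X\Big)d\tau_1d\tau_2,
\]
which is the asserted main term. The same formula shows that $\cR(Y)\lesssim Y$ and $\vartheta\cR(Y)\lesssim Y$ for $1\le Y\le X$, where now $\vartheta=Y\frac d{dY}$.

It remains to bound $\Delta=\cM_2-\cR$. By \eqref{eq:zero} and Proposition \ref{prop:single},
\begin{equation}\label{eq:ode2}
(\vartheta-s_0)^2\Delta(Y)\lesssim Y^{1/2}M^2\qquad(1\le Y\le X).
\end{equation}
We need initial values, which we take at $Y_1=M^{4-4/r}$. Note that $M^2\le Y_1\le X$.

By \eqref{eq:major} and the analogue of \eqref{eq:afe1}, bounding $\sum_{a\in\cB(Y_1)}\Lambda_a|M_a|^2$ reduces to bounding
\[
\sum_{a\in\cB(Y_1)}\Big|\sum_{c\in\cI(N)}\alpha_c\sy ac\Big|^2,\qquad\alpha_c\lesssim|c|^{-1/2},\quad N=Z^\eps Y_1^{1/2}M\lesssim Y_1 .
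\]
Write $a=a_0m^r$ and $c=c_0l^r$, with $a_0,c_0$ being $r$-th power-free. Apply \eqref{eq:dF} for fixed $m$ and $l$. The sum over $l$ converges by Minkowski's inequality, and the sum over $m$ gives
\[
\lesssim Y_1+Y_1^{1/r}N+Y_1^{1-1/r}N^{2/r}+Y_1^{2/r}N^{1-1/r}\lesssim Y_1M^{2/r}.
\]
Thus $\Delta(Y_1)$ and $\vartheta\Delta(Y_1)$ are $\lesssim Y_1M^{2/r}=Y_1^{1/2}M^2$. Integrating \eqref{eq:ode2} twice from $Y_1$, we obtain
\[
\Delta(X)\lesssim(X/Y_1)^{s_0}Y_1^{1/2}M^2=X^{s_0}M^{2-4/r+4/r^2}.
\]
This is smaller than $X$ by a power, because $\theta<\theta_r$.
\end{proof}

\subsection{First mollified moment}

\begin{prop}\label{prop:mol1}
We have $\cM_1\sim\widetilde\cW(1)X$.
\end{prop}

\begin{proof}
Suppose that $aR$ is not an $r$-th power. By reciprocity, $L_a$ is the sum over dyadic $N$ of
\[
N^{-1/2}\sum_m\sy ma\Phi(m/\ul N)=\frac{N^{1/2}}{|a|}\sum_{k\ne0}g(k,a)\widehat\Phi(k\ul N/a),
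\]
where the weight $\Phi$ depends only on the class of $a$. We use the left side for $N\le Y=X^{1-\eps}/M$, and the right side for $N>Y$.

There are $\lesssim X^{1/r}$ values of $a$ for which $aR$ is an $r$-th power. For these, both $L_a$ and the expression just described are trivially $\lesssim(XM)^{1/2}$. We may therefore use that expression for all $a$, at a cost $\lesssim X^{s_0}M$.

For $N\le Y$, apply Poisson summation to $a$ modulo $bm$. Only the zero frequency is not negligible. By dominated convergence, these terms give
\[
\widetilde\cW(1)X\Big(\sum_{b,m\in\cI}\frac{\mu(b)\,g(0,bm)}{|bm|^{3/2}}+o(1)\Big)\sim\widetilde\cW(1)X .
\]

For $N>Y$, we may assume that $k\in\cB(K)$ with $K=X^{1+\eps}/N\lesssim M$. Separate $k$ from $a$, and apply the first bound of Proposition \ref{prop:meansq} to the sum over $a$. Each $b$ contributes
\[
\lesssim|\lambda_b|N^{1/2}K^{1/2}(K+|b|)^{1/2}X^{1/r}\lesssim|\lambda_b|X^{s_0}M^{1/2}.
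\]
The total error is $\lesssim X^{s_0}M$, which is smaller than $X$ by a power.
\end{proof}

\subsection{Proof of Theorem C}
By \eqref{eq:major} and Cauchy--Schwarz,
\[
\sum_{L(1/2,\chi_a)\ne0}\cW(a/\ul X)\ge\frac{|\cM_1|^2}{\cM_2(X)}\sim\frac{1}{\mathcal A_S\big(1+\theta^{-1}\int_0^1\mathcal P'^2\big)}\sum_a\cW(a/\ul X).
\]
Apply this with $S$ enlarged by all primes of norm at most $z$. As weight, take the one from \eqref{eq:ideals}, multiplied by the indicator function of $\{v_p=0\text{ or }1\}$ at each new place. Then $\mathcal A_S=1+O(z^{-1/3})$. The elements counted that are not square-free contribute $O(X/z)$, uniformly in $z$.

Now let $z\to\infty$, $\theta\to\theta_r$ and $\int_0^1\mathcal P'^2\to1$. The weighted proportion of non-vanishing in the square-free family has lower limit at least
\[
\frac{\theta_r}{1+\theta_r}=\frac{r(r-2)}{5r^2-10r+8}.
\]
Let $W$ approach the indicator function of $[1,2]$, and sum dyadically. \qed

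\appendix
\section{Singular values of the matrix of residue symbols}

Fix $j\not\equiv0\pmod r$. For $m,m'\in\cI$, put $\chi_{m,m'}(a)=\sy ma^j\overline{\sy{m'}a}^j$. Call the pair $(m,m')$ \emph{degenerate} if $\chi_m^j=\chi_{m'}^j$. For $A,B\ge1$, define
\[
T(A,B)=\sum_{m,m'\in\cI(B)}\Big|\sum_{a\in\cI(A)}\chi_{m,m'}(a)\Big|^2,\qquad
T^*(A,B)=\sideset{}{^*}\sum_{m,m'\in\cI(B)}\Big|\sum_{a\in\cI}\exp\big(-\tfrac{|a|}A\big)\chi_{m,m'}(a)\Big|^2,
\]
where the star omits the degenerate pairs.

\begin{lem}\label{lem:schatten}
We have $T(A,B)\lesssim AB(A+B)$ and $T^*(A,B)\lesssim AB^2$.
\end{lem}

\begin{proof}
The quantity $T(A,B)$ is the sum of the fourth powers of the singular values of the matrix $\big(\sy ma^j\big)$. It is therefore increasing in $A$ and $B$, and it does not increase if coefficients of modulus at most one are inserted in the inner sum. Splitting into classes and using reciprocity gives $T(A,B)\ll T(B,A)$.

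In a degenerate pair, the ideal $(m/m')$ is an $r'$-th power, where $r'=r/(r,j)\ge2$. So there are $\lesssim B$ such pairs. The Hilbert--Schmidt norm is monotone on positive matrices, whence
\begin{equation}\label{eq:TT}
T(A,B)\lesssim A^2B+T^*(A,B).
\end{equation}

For a non-degenerate pair, let $L_{m,m'}(s)=\sum_{a\in\cI}\chi_{m,m'}(a)|a|^{-s}$. Hecke's functional equation reads $L_{m,m'}(s)=\gamma(s)L_{m',m}(1-s)$, where $\gamma$ includes the missing Euler factors. As $F$ is totally complex, $\Gamma(s)\gamma(s)$ is holomorphic for $\Re s\le\frac12$. It is $\lesssim B^{1-2\Re s}\exp(-|\Im s|)$ on each vertical line there. For any $C>0$, the inner sum in $T^*$ equals
\[
\frac1{2\pi i}\int_{(-C)}\Gamma(s)\gamma(s)A^s\sum_{k\in\cI}\chi_{m',m}(k)|k|^{s-1}ds .
\]
The terms with $|k|>Z^\eps B^2/A$ are negligible. For the others, move to $\Re s=\frac12$ and split dyadically. Uniformly for $B\le Z$ and all $A\ge1$, we obtain
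\begin{equation}\label{eq:rec}
T^*(A,B)\ll Z^\eps\Big(1+A\max_{1\le K\le Z^\eps B^2/A}\frac{T(K,B)}K\Big).
\end{equation}

Let $\tau(H)$ be the supremum of $T(A,B)/(A^2B)$ over $B\le Z$ and $A\ge HB$. It is finite and decreasing in $H$. For $H\ge Z^\eps$, the bounds \eqref{eq:TT}, \eqref{eq:rec} and $T(K,B)\ll T(B,K)$ give
\[
\tau(H)\ll Z^\eps\big(1+H^{-1}\tau(HZ^{-\eps})\big).
\]
Enlarging $A$ shows that $\tau(1)\le H^2\tau(H)$. Take $H=Z^{7\eps}$ and iterate three times. We get $\tau(1)\ll Z^{15\eps}+Z^{-\eps}\tau(1)$, so $\tau(1)\lesssim1$. By symmetry, this proves the first bound.

The second bound follows from the first directly if $A\le B$, and through \eqref{eq:rec} if $A>B$.
\end{proof}

\begin{prop}\label{prop:twopar}
For $|\alpha_c|\le1$ and $K,N,Y\gg1$,
\[
\sum_{d\in\cI(Y)}\mu^2(d)\sum_{k\in\cB(K)}\Big|\sum_{c\in\cI(N)}\alpha_c\sy kc^{\pm1}\sy dc^2\Big|^2\lesssim N\big(KY+KN+Y(KN)^{1/2}\big).
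\]
\end{prop}

\begin{proof}
Each ideal has $\lesssim1$ generators in $\cB(K)$, and the character $\sy u\cdot$ of a unit can be absorbed into $\alpha$. So we may sum over $k\in\cI(O(K))$ instead.

Let $\sigma_i$ and $\sigma_i'$ be the singular values, in decreasing order, of the matrices $\big(\alpha_c\sy kc^{\pm1}\big)_{k,c}$ and $\big(\sy dc^2\big)_{d,c}$. By von Neumann's trace inequality, the left side is at most $\sum_i\sigma_i^2\sigma_i'^2$. We have $\sum_i\sigma_i^2\ll KN$, and Lemma \ref{lem:schatten} gives $\sum_i\sigma_i^4\lesssim KN(K+N)$.

The Gram matrix of the rows of the second matrix is dominated by three times the matrix with entries $\sum_c\exp(-|c|/N)\chi_{d,d'}(c)$, where $j=2$. The diagonal entries of this matrix are $O(N)$. Since $r\ge3$, distinct square-free $d,d'$ never form a degenerate pair. By Weyl's inequality and Lemma \ref{lem:schatten},
\[
\sigma_i'^2\le O(N)+\eta_i,\qquad\sum_i\eta_i^2\lesssim NY^2 .
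\]
Cauchy--Schwarz now gives $\sum_i\sigma_i^2\sigma_i'^2\lesssim KN^2+NY\big(K(K+N)\big)^{1/2}$, as required.
\end{proof}

\end{document}
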